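\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\URDE}{\mathrm{URDE}}
\newcommand{\Poi}{\mathrm{Poi}}

\title{A Short Proof of the Statistical-Computational Trade-off\\ for Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density estimation data structure stores $k$ distributions over $[n]$ and, given samples from
one of them, must identify their source. Aamand, Andoni, Chen, Indyk, Narayanan, Silwal and
Xu~\cite{AAC24} proved that a list-of-points data structure with about $n/s$ samples, space
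$O(k^{1+\rho_u})$ and query time $O(k^{\rho_q})$ must have
$\rho_q\ge 1-s^{-(1-\log 2-o(1))}-\rho_u/(\log s-1)$. Their proof reduces from set similarity
search, invokes a lower bound of Ahle and Knudsen, and bounds the resulting optimization problem
by a case analysis.

We give a self-contained proof of about one page, made of one application of H\"older's
inequality and one induction on $n$. It shows that space $S$, query time $T$ and success
probability $\sigma$ satisfy $S\,T^{r-1}\ge\sigma^r k^{r-2^{r+1}/s}$ for every integer
$2\le r\le\log_2 s$. The choice $r=\lceil\log s\rceil$ gives the theorem, without the $o(1)$.
A larger $r$ closes the constant-factor gap between the lower and upper bounds of~\cite{AAC24}.
\end{abstract}

\section{Introduction}

In the density estimation problem, distributions $p_1,\dots,p_k$ over $[n]$ are preprocessed into
a data structure. A query consists of samples from an unknown distribution, and the answer should
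be a $p_i$ close to it. The three resources are samples, query time and space.

For constant accuracy, $O(\log k)$ samples suffice if we may examine every $p_i$~\cite{DL01}.
With $O(n)$ samples we can learn the unknown distribution and run a nearest neighbor search in
time sublinear in $k$~\cite{IM98}. The data structure of~\cite{AAC23} is sublinear in both
respects, but only slightly. The main theorem of~\cite{AAC24} explains why: in the
list-of-points model, with polynomial space, saving a factor $s$ in samples forces query time
$k^{1-O(1/\log s)}$. This holds already when each $p_i$ is uniform over a random subset of $[n]$
and the samples come from one of the $p_i$. Table~\ref{tab:main} lists the bounds for this
instance.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
Query exponent $\rho_q$ & Comment & Reference\\
\hline
$1-s^{-(1-\log 2-o(1))}-\rho_u/(\log s-1)$ & lower bound, large $s$ & \cite{AAC24}\\
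$1-(1+o(1))\rho_u/\log_2 s$ & algorithm & \cite{AAC24}\\
\hline
$1-s^{-(1-\log 2)}-\rho_u/(\log s-1)$ & lower bound, $s\ge55$ & Theorem~\ref{thm:main}\\
$1-(1+o(1))\rho_u/\log_2 s$ & lower bound, fixed $\rho_u>0$ & Theorem~\ref{thm:sharp}\\
\hline
\end{tabular}
\caption{Bounds with about $n/s$ samples and space $O(k^{1+\rho_u})$. The $o(1)$ terms refer to
$s\to\infty$, and $\log$ is the natural logarithm.}
\label{tab:main}
\end{table}

The proof in~\cite{AAC24}, which is the only earlier one we know of, has three stages. It first
reduces from the set similarity problem GapSS. It then applies the GapSS lower bound of Ahle and
Knudsen~\cite[Theorem~3]{AK20}, which rests on a correspondence between hypercontractivity and
KL divergences and is stated as an infimum of a ratio of divergences. Finally it bounds this
two-variable infimum, treating three ranges of stationary points and the boundary separately;
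this takes five lemmas and two propositions~\cite[Appendix~A]{AAC24}. A later lower bound for
online orthogonal vectors~\cite{AJW25} also starts from the divergence formula of~\cite{AK20}.

\begin{itemize}[leftmargin=*]
\item \textbf{Lower bound:} We prove the main theorem of~\cite{AAC24} without any of these three
stages. We bound the $r$-th moment of the posterior probability that the source of the samples
lies in a given list. For integer $r$, the estimate needed in one coordinate is a binomial
expansion, and the term $s^{\log 2}$ in the theorem is the sum $2^r$ of the binomial coefficients
at $r\approx\log s$. H\"older's inequality, with each list weighted by its cost, then handles
lists of all sizes at once.

The tools are classical. The use of hypercontractivity and H\"older's inequality for near
neighbor lower bounds comes from~\cite{MNP07,PTW10,ALRW17,Chr17}, and its use for subset queries
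from~\cite{AK20}. Lemma~\ref{lem:lists} is a short form of the passage from hypercontractivity to
list-of-points bounds made in~\cite{ALRW17,AK20}. Lemma~\ref{lem:moment} is a hypercontractive
inequality in the sense of Ahlswede and G\'acs~\cite{AG76}. Its induction and its final
second-order estimate follow the standard proof of Bonami's inequality~\cite{Bon70};
see~\cite[Chapters~9--10]{OD14}. Our contribution is to observe that a crude estimate at an
integer exponent already gives the whole theorem. No result of these works is assumed.

\item \textbf{Tightness:} The bounds of~\cite{AAC24} place the best value of $1-\rho_q$
asymptotically between $(\log 2)\rho_u/\log s$ and $\rho_u/\log s$. Changing $r$ in our
inequality shows that the first is the truth. So the simple algorithm of~\cite{AAC24} has the
optimal leading constant in this model.

\item \textbf{Open questions:} Our proof, like the model itself, requires the sets defining the
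lists to be independent of the dataset, and says nothing about data-dependent structures. We also
do not address the question in~\cite{AAC24} of a matching algorithm for arbitrary distributions.
\end{itemize}

\section{Preliminaries and Roadmap for the Proof}

\paragraph{Notation:}
Logarithms are natural unless a base is shown. We identify the uniform distribution over a subset
of $[n]$ with the vector $x\in\{\pm1\}^n$ that equals $+1$ exactly on that subset. For
$A\subseteq\{\pm1\}^n$ we write $\mu(A)=|A|/2^n$.

We recall the problem from~\cite{AAC24} and the model from~\cite{ALRW17,AAC24}.

\begin{definition}[Uniform random density estimation, $\URDE(\frac12,s)$]
An instance is generated as follows.
\begin{enumerate}[leftmargin=*]
\item The dataset $P$ consists of $k$ independent uniformly random points of
$\{\pm1\}^n$.\footnote{Points are counted with multiplicity. If repeated points are merged, the
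lower bound holds with $k-1$ replaced by the expected number of distinct points among $k-1$ random
ones. This is $(1-o(1))k$ in the regime $k\le\mathrm{poly}(n)$ of~\cite{AAC24}.}
\item For the member $p^*$ of $P$ with a fixed index, the query consists of
$\Poi(2|\mathrm{supp}(p^*)|/s)$ independent samples from $p^*$.
\item The task is to recover $p^*$ from the query.
\end{enumerate}
\end{definition}

Let $X\in\{\pm1\}^n$ be the vector of $p^*$, and let $Y_j$ be the number of samples equal to $j$.
We identify the query with $Y=(Y_1,\dots,Y_n)$; given $Y$, the order of the samples is uniformly
random, and a data structure can generate it for itself. By Poisson splitting, the pairs
$(X_j,Y_j)$ are independent, with $Y_j\sim\Poi(2/s)$ if $X_j=1$ and $Y_j=0$ if $X_j=-1$. The
other $k-1$ points of $P$ are independent of $(X,Y)$.

\begin{definition}[List-of-points model]
A data structure consists of sets $A_1,\dots,A_m\subseteq\{\pm1\}^n$ and a set
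$I(y)\subseteq[m]$ for each possible query $y$. These may be random, but are independent of the
instance. It stores the lists $L_i=P\cap A_i$, and it succeeds if $p^*\in L_i$ for some
$i\in I(Y)$. Its expected space and expected query time are
\[
S=\E\sum_{i=1}^m\bigl(1+|L_i|\bigr),\qquad T=\E\sum_{i\in I(Y)}\bigl(1+|L_i|\bigr).
\]
\end{definition}

Lower bounds on these expectations apply to worst-case space and time as well. The proof revolves
around the posterior probability of a fixed set $A\subseteq\{\pm1\}^n$ and its moments:
\[
g_A(Y)=\Pr[X\in A\mid Y],\qquad \|g_A\|_r=\bigl(\E\, g_A(Y)^r\bigr)^{1/r}.
\]
Scanning a list is worthwhile only when the posterior $g_A(Y)$ is much larger than the prior
$\mu(A)$. Lemma~\ref{lem:lists} turns a bound on $\|g_A\|_r$ into a trade-off, and
Lemma~\ref{lem:moment} supplies that bound.

\section{Lower bound for random half-uniform density estimation}\label{sec:lower}

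The second assertion below is Theorem~3.1 of~\cite{AAC24}, with the $o(1)$ removed and an
explicit threshold for $s$.

\begin{theorem}[Lower bound for $\URDE$]\label{thm:main}
Suppose a list-of-points data structure solves $\URDE(\frac12,s)$ with probability $\sigma$,
expected space $S$ and expected query time $T$. Then for every integer $r$ with
$2\le r\le\log_2 s$,
\begin{equation}\label{eq:product}
S\,T^{r-1}\ \ge\ \sigma^r\,k^{\,r-2^{r+1}/s}.
\end{equation}
In particular, if $s\ge55$, $\sigma\ge0.99$, $S=O(k^{1+\rho_u})$ and $T=O(k^{\rho_q})$, then
\begin{equation}\label{eq:main}
\rho_q\ \ge\ 1-\frac1{s^{1-\log2}}-\frac{\rho_u}{\log s-1}.
\end{equation}
\end{theorem}

We first pass from a whole data structure to a single list.

\begin{lemma}[Reduction to one list]\label{lem:lists}
Let $r\ge2$ and $\beta\ge1$, and suppose that $\|g_A\|_r\le\mu(A)^{1/\beta}$ for every
$A\subseteq\{\pm1\}^n$. Then $S\,T^{r-1}\ge\sigma^rk^{r/\beta}$.
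\end{lemma}

\begin{proof}
Let $c_i=1+(k-1)\mu(A_i)$. Conditioned on $Y$ and on the random choices of the data structure,
each of the $k-1$ other points lies in $A_i$ with probability $\mu(A_i)$, while $X$ does so with
probability $g_{A_i}(Y)$. Linearity of expectation and the union bound give
\[
S\ge\E\sum_{i=1}^m c_i,\qquad T\ge\E\sum_{i\in I(Y)}c_i,\qquad
\sigma\le\E\sum_{i\in I(Y)}g_{A_i}(Y).
\]
Since $c_i\ge k\mu(A_i)$ and $c_i\ge1$, every outcome of $A_i$ satisfies
$\|g_{A_i}\|_r\le(c_i/k)^{1/\beta}\le c_ik^{-1/\beta}$. By H\"older's inequality,
\[
\sigma\ \le\ \Bigl(\E\sum_{i\in I(Y)}c_i\Bigr)^{1-1/r}
\Bigl(\E\sum_{i=1}^m\frac{g_{A_i}(Y)^r}{c_i^{\,r-1}}\Bigr)^{1/r}
\ \le\ T^{1-1/r}\bigl(S\,k^{-r/\beta}\bigr)^{1/r}.\qedhere
\]
\end{proof}

\begin{lemma}[Moment bound for one list]\label{lem:moment}
Let $r$ be an integer with $2\le r\le\log_2s$, and let $\beta=1+\frac{2^{r+1}}{rs}$. Then
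$\|g_A\|_r\le\mu(A)^{1/\beta}$ for every $A\subseteq\{\pm1\}^n$.
\end{lemma}

\begin{proof}
Note that $1<\beta\le2\le r$. We use induction on $n$. For $n=0$ we have
$g_A=\mu(A)\in\{0,1\}$.

For $n\ge1$, let $Z=\E[X_n\mid Y_n]$, so that $|Z|\le1$ and $\E Z=0$. By Bayes' rule, $Z=1$ if
$Y_n>0$ and $Z=-\tau$ otherwise, where $\tau=\frac{1-e^{-2/s}}{1+e^{-2/s}}=\tanh(1/s)$. Taking
expectations in $(Z-1)(Z+\tau)=0$ gives $\E Z^2=\tau\le1/s$.

Let $A_\pm=\{x\in\{\pm1\}^{n-1}:(x,\pm1)\in A\}$ and $Y'=(Y_1,\dots,Y_{n-1})$. As the pairs
$(X_j,Y_j)$ are independent,
\[
g_A(Y)=\frac{1+Z}2\,g_{A_+}(Y')+\frac{1-Z}2\,g_{A_-}(Y'),
\]
and $Z$ is independent of $Y'$. Write $\mu(A_\pm)^{1/\beta}=a(1\pm t)$ with $a\ge0$ and
$|t|\le1$. Then $\mu(A)=a^\beta\varphi(t)$, where
$\varphi(t)=\frac12\bigl((1+t)^\beta+(1-t)^\beta\bigr)$. For each fixed $Z$, the triangle
inequality and the induction hypothesis bound the $r$-norm of $g_A$ over $Y'$ by
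\[
\frac{1+Z}2\,a(1+t)+\frac{1-Z}2\,a(1-t)=a(1+tZ).
\]
So it suffices to show that $\E(1+tZ)^r\le\varphi(t)^{r/\beta}$. Indeed,
\[
\E(1+tZ)^r\ \le\ 1+\frac{2^rt^2}{s}\ =\ 1+\frac{r(\beta-1)}2\,t^2
\ \le\ \Bigl(1+\frac{\beta(\beta-1)}2\,t^2\Bigr)^{r/\beta}\ \le\ \varphi(t)^{r/\beta}.
\]
The first inequality is the binomial theorem, with $\E Z=0$ and $\E(tZ)^j\le t^2/s$ for $j\ge2$.
The second is Bernoulli's inequality. The third holds because $\varphi(0)=1$, $\varphi'(0)=0$
and, by the AM--GM inequality,
$\varphi''(u)\ge\beta(\beta-1)(1-u^2)^{(\beta-2)/2}\ge\beta(\beta-1)$ for $|u|<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two lemmas give~\eqref{eq:product}, since $r/\beta\ge r-r(\beta-1)=r-2^{r+1}/s$.
If $S\le Ck^{1+\rho_u}$ with $C\ge1$, then~\eqref{eq:product} implies
\begin{equation}\label{eq:time}
T\ \ge\ \frac{\sigma^2}{C}\;k^{\,1-(\rho_u+2^{r+1}/s)/(r-1)}.
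\end{equation}
For~\eqref{eq:main}, note that $\rho_u\ge0$, because $S\ge k\,\E\sum_i\mu(A_i)\ge k\sigma$. Take
$r=\lceil\log s\rceil$. Since $s\ge55>e^4$, we have $r-1\ge\max\{4,\log s-1\}$ and
$2^r\le2s^{\log2}\le s$. Hence this $r$ is allowed, and the exponent in~\eqref{eq:time} is at
least the right-hand side of~\eqref{eq:main}.
\end{proof}

\begin{remark}
Inequality~\eqref{eq:time} holds for all $n$ and $k$, and its constant does not depend on $s$ or
$r$. So $s$ may grow with $k$ at any rate: the query time is $\Omega(k^\gamma)$ uniformly in
$s\ge55$, where $\gamma$ is the right-hand side of~\eqref{eq:main}. For $s=\log^ck$ and
polynomial space, this is the bound $k^{1-O(1)/\log\log k}$ of~\cite{AAC24}.
\end{remark}

\section{Optimality of the simple algorithm for half-uniform density estimation}\label{sec:sharp}

The choice $r=\lceil\log s\rceil$ reproduces the statement of~\cite{AAC24}, but
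\eqref{eq:time} stays useful until $r$ is almost $\log_2s$.

\begin{theorem}[Optimal leading constant]\label{thm:sharp}
Fix $\rho_u>0$. For fixed $s$, and $n,k\to\infty$ with $k\le\mathrm{poly}(n)$, let $\rho_q^*(s)$
be the infimum of the $\rho_q$ for which some list-of-points data structure solves
$\URDE(\frac12,s)$ with $\sigma\ge0.99$, $S=O(k^{1+\rho_u})$ and $T=O(k^{\rho_q})$. For all
sufficiently large $s$,
\[
1-\frac{\rho_u+2/\log s}{\log_2(s/\log s)-2}\ \le\ \rho_q^*(s)\ \le\ 1-\frac{\rho_u}{\log_2(2s)}.
\]
In particular, $\rho_q^*(s)=1-(1+o(1))\rho_u/\log_2s$ as $s\to\infty$.
\end{theorem}

\begin{proof}
For the lower bound, take $r=\lfloor\log_2(s/\log s)\rfloor$ in~\eqref{eq:time}. The upper bound
is attained by the algorithm of~\cite[Section~4]{AAC24}, which we check for this instance in
Appendix~\ref{app:upper}.
\end{proof}

\appendix

\section{Appendix: Omitted proof of Section~\ref{sec:sharp}}\label{app:upper}

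The construction and the idea of its analysis are from~\cite{AAC24}. Nothing here is used in
Section~\ref{sec:lower}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
Assume $s>2$ and $\log_2(2s)\ge\rho_u$. Set $\ell=\lfloor\rho_u\log k/\log(2s)\rfloor$ and
$m=\lceil5k^{\rho_u}\rceil$. Draw independent uniformly random $\ell$-subsets $B_1,\dots,B_m$ of
$[n]$, and let $A_i$ consist of the points whose support contains $B_i$. Let $Q=\{j:Y_j>0\}$.
The set $I(Y)$ consists of the first $i$ with $B_i\subseteq Q$, and is empty if there is none.
Since $\mu(A_i)=2^{-\ell}$,
\[
S\le m(k+1)=O(k^{1+\rho_u}),\qquad T\le2+k2^{-\ell}=O\bigl(k^{1-\rho_u/\log_2(2s)}\bigr).
\]

As $Q\subseteq\mathrm{supp}(p^*)$, the data structure succeeds whenever $I(Y)\neq\emptyset$. The
size of $Q$ is binomial with parameters $n$ and $\frac12(1-e^{-2/s})\ge\frac1s-\frac1{s^2}>\frac1{2s}$,
and $\ell=O(\log n)$. So $|Q|-\ell\ge n/(2s)$ with probability $1-o(1)$. Given such a $Q$, each
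$B_i$ independently lies inside $Q$ with probability at least
$((|Q|-\ell)/n)^\ell\ge(2s)^{-\ell}\ge k^{-\rho_u}$. The failure probability is therefore at most
$e^{-5}+o(1)$, which is below $0.01$ for large $n$.
\end{proof}

\end{document}
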